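# A short self-contained proof of the tight-binding reduction for the magnetic kagome Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerdelhué and Royo-Letelier reduced the low-lying spectrum of a semiclassical magnetic Schrödinger operator with kagome symmetry to a discrete model. Their proof quotes Carlsson's theorem on infinitely many wells and the magnetic tunnelling asymptotics of Helffer and Sjöstrand. We prove the reduction without either. One weighted resolvent estimate, obtained from a Neumann series, gives the basis, the decay of the matrix and the error bound for the hopping coefficient. No exact one-well eigenfunction is used.

## 1. Results

### Setting

For $j\in\mathbb Z/6\mathbb Z$, let $\nu_j$ be the unit vector of angle $(j-1)\pi/3$. Put $\Lambda=2\mathbb Z\nu_1+2\mathbb Z\nu_2$. The kagome lattice is $\Gamma=\Lambda+\{\nu_1,\nu_3,\nu_5\}$. The group $\mathcal G$ generated by the translations of $\Lambda$ and the rotation $\kappa$ by $\pi/3$ acts transitively on $\Gamma$.

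We identify $\Lambda$ with $\mathbb Z^2$ through the basis $(2\nu_1,2\nu_2)$, and write $x\wedge y$ for the determinant in this basis. If $x^\perp$ is $x$ rotated by $\pi/2$, then $x^\perp\cdot y=2\sqrt3\,x\wedge y$.

Consider
$$P=(hD-A)^2+V\quad\text{on }L^2(\mathbb R^2),\qquad D=-i\nabla,$$
with $A,V$ smooth and real. We assume throughout:

- $V$ and $B=\operatorname{curl}A$ are $\mathcal G$-invariant.
- $V\ge0$, $V^{-1}(0)=\Gamma$, and $V''>0$ on $\Gamma$.
- $A$ is either independent of $h$, or is the *weak field* $A=\frac12hB_0x^\perp$ with $B_0>0$.

Let $\bar B$ be the mean of $B$, and $\gamma=2\sqrt3\,\bar B/h$ the normalized flux per cell. Let $d$ be the Agmon distance, defined by the metric $V\,dx^2$. Put $d_m=d(m,\cdot)$, and let $S$ be the least distance between distinct points of $\Gamma$.

The oscillator at $m\in\Gamma$ is
$$\mathcal H_m=(D_y-\tfrac b2y^\perp)^2+\tfrac12\,y\cdot V''(m)y,$$
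where $b=B(m)$ for a fixed field and $b=0$ for the weak field. Its eigenvalues $\lambda_0<\lambda_1\le\cdots$ do not depend on $m$, and its ground state is a Gaussian. Fix $0<\epsilon_0<\lambda_1-\lambda_0$. Let $\Pi$ be the spectral projection of $P$ for $[0,h(\lambda_0+\epsilon_0)]$, and let $\Sigma$ be its range.

The reference energy of [KR] is defined by filling all wells but one. Let $\chi_\delta\ge0$ be smooth, radial, supported in $|x|<\delta<1/8$ and equal to $1$ on $|x|\le\delta/2$. Put
$$V_m=\sum_{n\ne m}\chi_\delta(\cdot-n),\qquad \lambda(h)=\inf\sigma(P+V_m),\qquad S_\delta=d(m,\operatorname{supp}V_m).$$
Then $S-C\delta^2\le S_\delta\le S$.

**Theorem A.** *For small $h$, the space $\Sigma$ has an orthonormal basis $(e_m)_{m\in\Gamma}$, independent of $\delta$, in which $P$ has matrix $\lambda(h)I+W$, where*
$$W_{nm}=\overline{W_{mn}}=W_{\kappa n,\kappa m}=e^{-\frac{i\gamma}2(m-n)\wedge\alpha}\,W_{n+\alpha,m+\alpha}\qquad(\alpha\in\Lambda),\tag{1}$$
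$$|W_{nm}|\le\big(h^{-C}e^{-1/h}\big)^{d(n,m)}\quad(n\ne m),\qquad |W_{mm}|\le h^{-C}e^{-2S_\delta/h}.\tag{2}$$

The second theorem uses Hypothesis 1.4 of [KR]:

**(N)** For $m,n\in\Gamma$, we have $d(m,n)=S$ exactly when $|m-n|=1$. In that case the segment $[m,n]$ is the only minimal geodesic from $m$ to $n$. Moreover, on a transverse line $\ell$ through some interior point $x_0$ of the segment, $d_m+d_n$ has a nondegenerate minimum at $x_0$.

On $\ell^2(\mathbb Z^2)$ put
$$(\tau_1v)_\alpha=v_{\alpha_1-1,\alpha_2},\qquad(\tau_2v)_\alpha=e^{i\gamma\alpha_1}v_{\alpha_1,\alpha_2-1},\qquad\tau^\beta=e^{\frac{i\gamma}2\beta_1\beta_2}\tau_1^{\beta_1}\tau_2^{\beta_2}.$$
The kagome model $Q_{\gamma,\omega}$ of [KR] is the self-adjoint $3\times3$ block operator, with indices $j\in\{1,3,5\}$, zero diagonal and
$$Q_{\gamma,\omega}^{\,j,j+2}=e^{i(\omega+\gamma/8)}\big(\tau^{-2\nu_j}+\tau^{2\nu_{j+2}}\big).\tag{3}$$
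Here $2\nu_1,2\nu_3,2\nu_5$ have coordinates $(1,0),(-1,1),(0,-1)$. Replacing $\tau^\beta$ by $e^{i(\beta_1x+\beta_2\xi)}$ gives the symbol $p^{\rm kag}$. We write $\operatorname{Op}_\gamma$ for Weyl quantization with parameter $\gamma$.

**Theorem B.** *Assume the weak field and (N), and take $\delta$ so small that $2S_\delta>S$. There are $b_0,c>0$ such that, for small $h$, $P|_\Sigma$ is unitarily equivalent to $\lambda(h)-\rho\,(Q_{\gamma,\omega}+Q')$, where*
$$\rho=b_0h^{1/2}e^{-S/h}(1+O(h)),\qquad\omega=O(h),\qquad\|Q'\|=O(e^{-c/h}).$$
*It has the same spectrum as $\lambda(h)-\rho\operatorname{Op}_\gamma(p^{\rm kag}+p')$, where $p'$ is smooth and $2\pi$-periodic in $x$ and $\xi$, and $\|\operatorname{Op}_\gamma p'\|=O(e^{-c/h})$.*

These statements contain Theorems 1.3, 1.5 and 1.6 of [KR]. In particular, (2) sharpens the bounds $Ce^{-(1-\epsilon)d(n,m)/h}$ and $Ce^{-(2S-\epsilon)/h}$ stated there. For the second bound one chooses $\delta$ small in terms of $\epsilon$. This choice is implicit in the statements of [KR] and explicit in Step 3 of their proof of Theorem 1.3. If $\lambda(h)$ is replaced by the common diagonal entry of the matrix, $\delta$ disappears from both theorems.

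### Earlier proofs, and what is new

The proof in [KR] is the only one I know for these theorems. It has three ingredients:

1. Kerdelhué's calculus of magnetic rotations and translations [Ke].
2. Carlsson's interaction-matrix theorem [Ca], in the magnetic form of [HS3, §9]. It uses exact one-well eigenfunctions, their decay, and estimates for infinite matrices built from them.
3. The tunnelling asymptotics of [HS1, HS2]. They require an exponentially weighted comparison of exact eigenfunctions with WKB functions along the geodesic.

Recent treatments of tunnelling, such as [KlR] and [Gu], keep that comparison. The Schur-complement reductions of [FLW, SW] also start from exact one-well states. They concern sums of atomic potentials and do not give the theorems above.

Apart from the sharper bound (2), what is new here is the proof. Each ingredient is replaced by a direct argument.

1. An invariant gauge reduces the symmetries to those of a constant field (§2).
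2. Gaussians cut off at radius $R\sqrt h$ are sufficient trial functions. Their coupling to the rest of the space commutes with all our exponential weights, so a Neumann series gives the exact Agmon rate (§3).
3. An exact identity makes the error in the hopping coefficient bilinear in the WKB residuals. The estimate of §3 bounds it, and the weighted comparison is not needed (§5).

The tools are classical. Exponential conjugation is due to Combes–Thomas and Agmon, and symmetric orthonormalization to Löwdin. Projecting localized states, weights with logarithmic loss, and the evaluation of a WKB flux by Laplace's method are ideas from [HS1, Ca]. The identity in §5 is of Feshbach–Schur type.

Besides basic spectral theory, we use without proof the harmonic oscillator, the IMS formula, Laplace's method and the facts about distance functions stated in §5.

**Conventions.** Inner products are antilinear in the first variable, and $h$ is always small. By periodicity, $V\asymp\operatorname{dist}(\cdot,\Gamma)^2$. Hence
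$$d(x,\Gamma)\le C_1V(x),\qquad d(x,y)\ge c|x-y|-C.\tag{4}$$

## 2. Gauge and trial functions

The periodic solution of $\Delta F=B-\bar B$ with mean zero is unique, hence $\mathcal G$-invariant. After a gauge change,
$$A=\tfrac12\bar Bx^\perp+(\nabla F)^\perp.$$
The second term is an invariant vector field. So $P$ commutes with the constant-field symmetries
$$(U_gu)(x)=e^{\frac{i\gamma}2g(0)\wedge x}\,u(g^{-1}x),\qquad g\in\mathcal G.$$

Define a unitary operator by
$$(Z_mf)(x)=h^{-1/2}e^{\frac ih\int_{[m,x]}A}\,f\big((x-m)/\sqrt h\big).$$
Then
$$h^{-1}Z_m^*PZ_m=\Big(D_y-y^\perp\!\int_0^1sB(m+s\sqrt h\,y)\,ds\Big)^2+h^{-1}V(m+\sqrt h\,y).\tag{5}$$
As $h\to0$, these coefficients converge in $C^1$ on each disc to those of $\mathcal H_m$.

Let $\psi_m$ be the normalized ground state of $\mathcal H_m$ with $\psi_m(0)>0$. Choose a smooth radial $\theta$ with values in $[0,1]$, supported in $|y|<1$, equal to $1$ on $|y|\le\frac12$, and with $\sqrt{1-\theta^2}$ smooth. Put $\theta_R=\theta(\cdot/R)$ and
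$$u_m=Z_m(\theta_R\psi_m)/\|\theta_R\psi_m\|.$$
These unit vectors are supported in the disjoint discs $D_m=\{|x-m|\le R\sqrt h\}$.

By construction $u_m(x)=e^{\frac{i\gamma}2m\wedge x}v_m(x)$ with $v_{gm}\circ g=v_m$. Since $g(0)\wedge x+m\wedge g^{-1}x=gm\wedge x+g(0)\wedge gm$, we get
$$U_gu_m=e^{\frac{i\gamma}2g(0)\wedge gm}\,u_{gm}.\tag{6}$$

Put $L=h^{-1}P-\lambda_0$ and fix $\epsilon_1\in(\epsilon_0,\lambda_1-\lambda_0)$.

**Lemma 1.** *Given $\eta>0$, there are $R,M$ such that for small $h$ we have $V\le Mh$ on each $D_m$, $\|Lu_m\|\le\eta$, and, as quadratic forms,*
$$L-(V/h-M)_+\ge\epsilon_1\quad\text{on }\{u_n:n\in\Gamma\}^\perp,\tag{7}$$
$$L+V_m/h\ge\epsilon_1\quad\text{on }u_m^\perp.\tag{8}$$

*Proof.* By (5), $\|Lu_m\|\to\|[\mathcal H_m,\theta_R]\psi_m\|/\|\theta_R\psi_m\|$ as $h\to0$. The limit is less than $\eta$ for large $R$. For large $R$ we also have $V\ge\lambda_1h$ at distance at least $\frac12R\sqrt h$ from $\Gamma$. Given $R$, choose $M\ge\lambda_1$ with $V\le Mh$ on the discs $D_m$.

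Put $\vartheta_n=\theta_R((\cdot-n)/\sqrt h)$ and $\vartheta_\infty=(1-\sum_n\vartheta_n^2)^{1/2}$. The IMS formula [CFKS] reads
$$\langle v,Lv\rangle=\sum_j\langle\vartheta_jv,L\vartheta_jv\rangle-h\sum_j\|v\nabla\vartheta_j\|^2,$$
and its last term is $O(R^{-2})\|v\|^2$. It therefore suffices to bound each form below by $\lambda_1-\lambda_0-o(1)$ on each piece $\vartheta_jv$, and to take $R$ large.

On $\operatorname{supp}\vartheta_\infty$ we have $\min(V/h,M)\ge\lambda_1$. If $v\perp u_n$, then $Z_n^*(\vartheta_nv)$ is orthogonal to $\psi_n$ and supported in $|y|\le R$, so (5) gives the bound. For (8) and $n\ne m$, use instead that $V_m/h=1/h$ on $D_n$. ∎

From now on fix
$$C_0=1/\min(\epsilon_0,\epsilon_1-\epsilon_0),\qquad\eta=1/(8\epsilon_0C_0^2),$$
and the corresponding $R$ and $M$.

## 3. The weighted estimate

Let $d_h\le d$ be the length pseudodistance of $(V-Mh)_+dx^2$. A *weight* is a bounded real function $\phi$ with $|\phi(x)-\phi(y)|\le d_h(x,y)$. It satisfies $|\nabla\phi|^2\le(V-Mh)_+$ almost everywhere, and it is constant on each $D_m$.

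Weights act by multiplication on $L^2(\mathbb R^2)$ and on $\ell^2(\Gamma)$. For operators on or between these spaces, set
$$\|T\|_*=\sup_\phi\|e^{\phi/h}Te^{-\phi/h}\|.$$
This norm dominates $\|T\|$, is submultiplicative, and is invariant under adjoints.

Let $J:\ell^2(\Gamma)\to L^2$ be the isometry with columns $u_m$, and put $\Pi_0=JJ^*$.

**Proposition 2.** *The spectrum of $L$ lies in $[-\frac{\epsilon_0}4,\frac{\epsilon_0}4]\cup(\epsilon_0,\infty)$. Moreover,*
$$\|(z-L)^{-1}\|_*\le2C_0\quad(|z|=\epsilon_0),\qquad\|\Pi-\Pi_0\|_*\le\tfrac12.$$

*Proof.* Both $u_m$ and $Lu_m$ are supported in $D_m$. So $J$ and $LJ$ intertwine the two actions of each weight, and $\|J\|_*=1$, $\|LJ\|_*\le\eta$. Thus $\Pi_0$ commutes with weights, and
$$L=L_0+K,\qquad L_0=(1-\Pi_0)L(1-\Pi_0),\qquad K=L\Pi_0+\Pi_0L(1-\Pi_0),$$
with $\|K\|_*\le2\eta\le1/(4C_0)$. The self-adjoint operator $L_0$ is zero on $\operatorname{ran}\Pi_0$ and, by (7), at least $\epsilon_1$ on the complement. This gives the assertion on the spectrum.

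Let $|z|=\epsilon_0$, and let $u\perp\operatorname{ran}\Pi_0$ lie in the domain of $L$. Then $v=e^{\phi/h}u$ and $e^{2\phi/h}u$ lie in the form domain and are also orthogonal to $\operatorname{ran}\Pi_0$. Integration by parts and (7) give
$$\operatorname{Re}\langle v,e^{\phi/h}(L_0-z)u\rangle=\langle v,(L-h^{-1}|\nabla\phi|^2-\operatorname{Re}z)v\rangle\ge(\epsilon_1-\epsilon_0)\|v\|^2.$$
On $\operatorname{ran}\Pi_0$ we have $(z-L_0)^{-1}=1/z$. Hence $\|(z-L_0)^{-1}\|_*\le C_0$. The Neumann series in $K$ now gives
$$\|(z-L)^{-1}-(z-L_0)^{-1}\|_*\le4\eta C_0^2=1/(2\epsilon_0).$$
This proves the first bound. Integrating over $|z|=\epsilon_0$ proves the second. ∎

Replacing $d$ by $d_h$ costs only powers of $h$.

**Lemma 3.** *For all $x,y$, we have $d_h(x,y)\ge d(x,y)-Ch|\log h|\,(1+d(x,y))$.*

*Proof.* Fix $x$, and put $f=\min(d(x,\cdot),1)$ and $T=f(\Gamma)$. By (4), the cardinality of $T$ is bounded independently of $x$, and
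$$\operatorname{dist}(f(y),T)\le d(y,\Gamma)\le C_1V(y).$$
Define
$$\Theta(s)=\int_0^s\Big(1-\frac{C_1Mh}{\operatorname{dist}(t,T)}\Big)_+dt.$$
Then $\Theta(s)\ge s-Ch|\log h|$ on $[0,1]$, and $\Theta'(f)^2V\le(V-Mh)_+$. Differentiating $\Theta\circ f$ along paths gives
$$d_h(x,y)\ge\Theta(f(y))\ge\min(d(x,y),1)-Ch|\log h|.$$
Now let $k=\lceil d(x,y)\rceil$. Any path from $x$ to $y$ can be cut into $k$ arcs whose endpoints are at $d$-distance at least $d(x,y)/k$. Apply the last inequality to each arc and add. ∎

## 4. Proof of Theorem A

**The basis.** The Gram matrix $G=J^*\Pi J$ satisfies $\|G-1\|_*\le\frac12$. By the binomial series, $\|G^{-1/2}\|_*\le\sqrt2$. Thus
$$E=\Pi JG^{-1/2}$$
is an isometry into $\Sigma$ with $\|E\|_*\le C$. It is onto: if $v\in\Sigma$ is orthogonal to its range, then $\Pi_0v=0$, so $\|v\|=\|(\Pi-\Pi_0)v\|\le\frac12\|v\|$. Let $e_m$ be the columns of $E$, and put $H=E^*PE$ and $W=H-\lambda(h)$.

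**Symmetries.** By (6), $U_gJ=J\hat U_g$ for a unitary $\hat U_g$ on $\ell^2(\Gamma)$. Since $U_g$ commutes with $\Pi$, the operator $\hat U_g$ commutes with $G$. Hence $U_gE=E\hat U_g$, that is,
$$U_ge_m=e^{\frac{i\gamma}2g(0)\wedge gm}\,e_{gm}.\tag{9}$$
This gives (1). It also shows that $\mu=H_{mm}$ is independent of $m$.

**Decay.** We have $L\Pi=\frac1{2\pi i}\oint_{|z|=\epsilon_0}z(z-L)^{-1}dz$, so $\|H-h\lambda_0\|_*\le Ch$. The weight $\min(d_h(m,\cdot),d_h(m,n))$ gives
$$|H_{nm}|\le Ch\,e^{-d_h(n,m)/h}\qquad(n\ne m).$$
Lemma 3 and $d(n,m)\ge S$ yield the first bound in (2). Summing with (4), we get for each fixed $s\ge S$
$$\sum_{n:\ d(n,m)\ge s}|H_{nm}|\le h^{-C}e^{-s/h}.\tag{10}$$
In particular, by Schur's test,
$$\|(P-\mu)\Pi\|=\|H-\mu\|\le h^{-C}e^{-S/h}.\tag{11}$$

**The diagonal.** The weight $\phi_m=\min(d_h(m,\cdot),S)$ gives $\|e^{\phi_m/h}e_m\|\le C$. By Lemma 3, the norm of $e_m$ on $\operatorname{supp}V_m$ is at most $h^{-C}e^{-S_\delta/h}$. Put $P_m=P+V_m$ and $\mu'=\langle e_m,P_me_m\rangle$. With (11),
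$$|\mu'-\mu|+\|(P_m-\mu')e_m\|^2\le h^{-C}e^{-2S_\delta/h}.$$
In particular $\lambda(h)\le\mu'<h(\lambda_0+\epsilon_0)$. By (8), $\lambda(h)$ is a simple eigenvalue and is the only spectrum of $P_m$ below $h(\lambda_0+\epsilon_1)$. So
$$(P_m-\lambda(h))\,(P_m-h(\lambda_0+\epsilon_1))\ge0.$$
Evaluating this form on $e_m$ gives Temple's inequality
$$0\le\mu'-\lambda(h)\le\frac{\|(P_m-\mu')e_m\|^2}{h(\epsilon_1-\epsilon_0)}.$$
The second bound in (2) follows. ∎

## 5. The hopping coefficient

Assume now the weak field and (N). Put $\mathbf a=\frac12B_0x^\perp$ and $\nabla_{\mathbf a}=\nabla-i\mathbf a$, so that $P=-h^2\nabla_{\mathbf a}^2+V$. Both $\gamma$ and $U_g$ are independent of $h$. Fix neighbours $m,n$, with $x_0$ and $\ell$ as in (N).

**Proposition 4.** *There is $b_0>0$ such that*
$$H_{nm}=-b_0h^{1/2}e^{-S/h}\,e^{\frac{i\gamma}2m\wedge n}\,(1+O(h)).$$

### Step 1. Geometry

By (4), $(\mathbb R^2,d)$ is a proper length space, so minimal geodesics exist. Therefore (N) implies
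$$d_m+d_n>S\quad\text{outside }[m,n].\tag{12}$$
We use two classical facts.

**(a)** Near $m$, the function $d_m$ is smooth, with Hessian $(V''(m)/2)^{1/2}$ at $m$. This follows from the unstable manifold theorem for $|\xi|^2-V$; see [DS, Chs. 3 and 6] or [Gu, §2.2].

**(b)** In a complete Riemannian manifold, the distance to a smooth compact submanifold is smooth outside the submanifold and its cut locus. The cut locus is closed and contains no interior point of a geodesic realizing this distance [MM, §4].

Fix $S'$ with $d_m(x_0)<S'<S$, and apply (b) to the curve $\{d_m=s\}$ for a small $s$. To do so, increase $V$ very near $\Gamma$ to make it positive. On $\{s\le d_m<S'\}$, the distance to the curve is still $d_m-s$.

Remove from $\{d_m<S'\}$ the part of the cut locus outside the curve. What remains is an open set $\Omega_m\supset[m,x_0]$ on which $d_m$ is smooth and $|\nabla d_m|^2=V$. The flow $\Phi_t$ of $X=2\nabla d_m$, for $t\le0$, follows the minimal geodesics back to $m$ and stays in $\Omega_m$.

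Since $DX$ is positive definite near $m$, both $\Phi_t-m$ and $D\Phi_t$ are $O(e^{-c|t|})$, locally uniformly. So are the higher derivatives, by induction: each solves the same variational equation with a source at least quadratic in lower derivatives. Thus, for smooth $f$ with $f(m)=0$,
$$\mathcal If=\int_{-\infty}^0f\circ\Phi_t\,dt$$
is the unique smooth solution of $X\cdot\nabla u=f$ with $u(m)=0$.

### Step 2. WKB functions

On $\Omega_m$,
$$e^{d_m/h}Pe^{-d_m/h}=h(X\cdot\nabla_{\mathbf a}+\Delta d_m)-h^2\nabla_{\mathbf a}^2,$$
and $\Delta d_m(m)=\lambda_0$ by (a). With $a_{-1}=0$, we solve
$$(X\cdot\nabla_{\mathbf a}+\Delta d_m-\lambda_0)a_j=\nabla_{\mathbf a}^2a_{j-1}+\sum_{l=1}^jc_la_{j-l},\qquad a_j(m)=\delta_{j0}.$$
The solution is unique. First,
$$a_0=\exp\mathcal I(\lambda_0-\Delta d_m+iX\cdot\mathbf a).$$
For $j\ge1$, choose $c_j$ so that the right side $f$ vanishes at $m$, and put $a_j=a_0\,\mathcal I(f/a_0)$. Note that
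$$a_0(x_0)\ne0,\qquad\arg a_0(x_0)=\int_{[m,x_0]}\mathbf a.\tag{13}$$

Take a real $\chi_m\in C_c^\infty(\Omega_m)$ equal to $1$ near $[m,x_0]$, and let $Y_m=\operatorname{supp}\nabla\chi_m$. For a large integer $N$, put
$$w_m=k_m\chi_me^{-d_m/h}\sum_{j=0}^Nh^ja_j,\qquad r_m=(P-\mu)w_m,$$
where $k_m>0$ normalizes $w_m$. By Laplace's method, $k_m=c\,h^{-1/2}(1+O(h))$ with $c>0$. Construct $w_n$ in the same way, with $\chi_n=1$ near $[n,x_0]$. Below, implied constants may depend on $N$, but the exponents $C$ do not.

The transport equations give $\|(P-\mathcal E)w_m\|=O(h^{N+2})$ for $\mathcal E=h\lambda_0+\sum_{j=1}^Nc_jh^{j+1}$. By the spectral gap and (11), $\mathcal E-\mu=O(h^{N+2})$. Hence, pointwise on $\operatorname{supp}\chi_m$,
$$|r_m|\le C_N\,(h^{N+1}+\mathbf 1_{Y_m})\,e^{-d_m/h},\tag{14}$$
and likewise for $n$.

### Step 3. An identity with bilinear error

Let
$$\mathcal R=\frac1{2\pi i}\oint_{|z-h\lambda_0|=h\epsilon_0}(P-z)^{-1}\frac{dz}{z-\mu}.$$
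This operator is $0$ on $\Sigma$ and $(P-\mu)^{-1}$ on $\Sigma^\perp$. Proposition 2 gives $\|\mathcal R\|_*\le C/h$. Since $\mathcal Rr_m=(1-\Pi)w_m$,
$$\langle w_n,(P-\mu)\Pi w_m\rangle=\langle w_n,r_m\rangle-\langle r_n,\mathcal Rr_m\rangle.\tag{15}$$
We evaluate the three terms. Write $\approx$ for equality up to $O(h^{N-C}e^{-S/h})$.

**The left side is $\approx H_{nm}$.** By (14), $(1-\Pi)w_m=O(h^N)$ in $L^2$. The weight $\phi_m$ of §4 satisfies $\phi_m\le d_m$, so
$$\|e^{\phi_m/h}E^*w_m\|=O(h^{-1/2}).$$
Also $\phi_m\ge S/2$ on $\Gamma\setminus\{m\}$. It follows that
$$w_m=\zeta_me_m+O(h^N)\ \text{ in }L^2,\qquad\zeta_m=\langle e_m,w_m\rangle,\qquad|\zeta_m|=1+O(h^N).$$

Choose $g\in\mathcal G$ with $gm=n$. Uniqueness for the transport equations near $n$ gives
$$U_gw_m=e^{\frac{i\gamma}2g(0)\wedge n}w_n+O(e^{-c/h})\quad\text{in }L^2.$$
The phase is the one in (9), so $\zeta_n=\zeta_m+O(e^{-c/h})$. The claim now follows from (11). Unweighted approximation is enough because $(P-\mu)\Pi$ already supplies the factor $e^{-S/h}$.

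**The last term is $\approx0$.** Let $f,f'$ be supported in compact sets $Y\subset\operatorname{supp}\chi_m$ and $Y'\subset\operatorname{supp}\chi_n$, with $|f|\le e^{-d_m/h}$ and $|f'|\le e^{-d_n/h}$. Put
$$\sigma=\min_{x\in Y,\,y\in Y'}\big(d_m(x)+d(x,y)+d_n(y)\big)\ge S,$$
$$\phi(y)=\min\Big\{\sigma,\ \min_{x\in Y}\big(d_m(x)+d_h(x,y)\big)\Big\}.$$
Then $\phi$ is a weight and $\phi\le d_m$ on $Y$. By Lemma 3, $\phi+d_n\ge\sigma-Ch|\log h|$ on $Y'$. Therefore
$$|\langle f',\mathcal Rf\rangle|\le\|e^{-\phi/h}f'\|\,\|\mathcal R\|_*\,\|e^{\phi/h}f\|\le h^{-C}e^{-\sigma/h}.$$

Split $r_m$ into its parts on and off $Y_m$, and similarly $r_n$. By (14), three of the four resulting terms carry a factor $h^{N+1}$. The fourth has $Y=Y_m$ and $Y'=Y_n$, and for it $\sigma>S$.

Indeed, if $\sigma=S$, the minimizing points $x,y$ lie on $[m,n]$ by (12). But $x\notin[m,x_0]$ and $y\notin[n,x_0]$. So $d_m(x)+d_n(y)>d_m(x_0)+d_n(x_0)=S$, a contradiction.

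**The main term.** Let $\mathcal N$ be the half-plane bounded by $\ell$ that contains $n$, and let $\mathbf n$ be its inward unit normal. By (12), $d_m+d_n\ge S+c$ on $Y_m\setminus\mathcal N$ and on $Y_n\cap\mathcal N$. Thus (14) gives
$$\int_{\mathbb R^2\setminus\mathcal N}\bar w_nr_m\approx0,\qquad\int_{\mathcal N}\bar r_nw_m\approx0.$$
By Green's formula,
$$\langle w_n,r_m\rangle\approx\int_{\mathcal N}(\bar w_nr_m-\bar r_nw_m)=h^2\int_\ell\mathbf n\cdot\big(\bar w_n\nabla_{\mathbf a}w_m-w_m\overline{\nabla_{\mathbf a}w_n}\big).$$
On $\ell$, the function $d_m+d_n$ attains its minimum $S$ only at $x_0$, where its second derivative $q$ is positive. By Laplace's method the last expression equals
$$-hk_mk_n\sqrt{2\pi h/q}\;e^{-S/h}\Big(\big[\mathbf n\cdot\nabla(d_m-d_n)\;a_0^{(m)}\overline{a_0^{(n)}}\,\big](x_0)+O(h)\Big).$$
At $x_0$ we have $\mathbf n\cdot\nabla(d_m-d_n)=2\sqrt{V(x_0)}\;\mathbf n\cdot(n-m)>0$. By (13), the product of the amplitudes is nonzero, with argument $\int_{[m,n]}\mathbf a=\frac\gamma2m\wedge n$.

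Taking $N\ge C+2$ in (15) proves Proposition 4. ∎

## 6. Proof of Theorem B

It remains to change basis, as in [KR]. By (9), the numbers
$$t_{nm}=e^{\frac{i\gamma}2n\wedge m}H_{nm}$$
satisfy $t_{gn,gm}=t_{nm}$ for all $g\in\mathcal G$. By Proposition 4, $t_{\nu_2,\nu_1}=-\rho e^{i\omega}$, with $\rho$ and $\omega$ as in the theorem.

Use the orthonormal basis $f_{\alpha,j}=e^{-\frac{i\gamma}2\alpha_1\alpha_2}U_\alpha e_{\nu_j}$, where $\alpha\in\Lambda$ and $j\in\{1,3,5\}$. Put $p_\beta^{jk}=\langle U_\beta e_{\nu_j},Pe_{\nu_k}\rangle$. Since $U_\alpha U_\beta=e^{\frac{i\gamma}2\alpha\wedge\beta}U_{\alpha+\beta}$,
$$\langle f_{\alpha,j},Pf_{\alpha-\beta,k}\rangle=e^{i\gamma(\alpha_1-\beta_1/2)\beta_2}\,p_\beta^{jk}.$$
The phase is the $(\alpha,\alpha-\beta)$ entry of $\tau^\beta$. So $P|_\Sigma$ is unitarily equivalent to $\sum_\beta p_\beta\tau^\beta$. By (9),
$$p_\beta^{jk}=e^{-\frac{i\gamma}2[\beta\wedge\nu_j+(\beta+\nu_j)\wedge\nu_k]}\;t_{\beta+\nu_j,\nu_k}.$$

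Let $k=j+2$. The point $\beta+\nu_j$ is a neighbour of $\nu_k$ exactly for $\beta=-2\nu_j$ and $\beta=2\nu_k$. The first pair is $(\nu_{k+1},\nu_k)$, a rotation of $(\nu_2,\nu_1)$. The second is its image under the half-turn $x\mapsto2\nu_k-x$, which belongs to $\mathcal G$. In both cases the bracket equals $-\nu_j\wedge\nu_k=-\frac14$, so
$$p_\beta^{jk}=-\rho\,e^{i(\omega+\gamma/8)}.$$
By (3), these terms and their adjoints sum to $-\rho Q_{\gamma,\omega}$. Hence
$$\sum_\beta p_\beta\tau^\beta=\lambda(h)-\rho\,(Q_{\gamma,\omega}+Q'),\qquad Q'=\sum_\beta p'_\beta\tau^\beta,$$
where $Q'$ comes from the diagonal of $W$ and from pairs of distinct sites that are not neighbours. By (N) and (4), such pairs have distance at least some $s>S$. Now (10), (2) and $2S_\delta>S$ give
$$\sum_\beta\|p'_\beta\|=O(e^{-c/h}).$$
This proves the first assertion.

For the second, put $p'=\sum_\beta p'_\beta e^{i(\beta_1x+\beta_2\xi)}$, which is smooth by (2). The unitary operator $\operatorname{Op}_\gamma e^{i(\beta_1x+\beta_2\xi)}$ is obtained from $\tau^\beta$ by replacing $\tau_1$ with $e^{ix}$ and $\tau_2$ with $u\mapsto u(\cdot+\gamma)$. In particular $\|\operatorname{Op}_\gamma p'\|=O(e^{-c/h})$.

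Decompose $L^2(\mathbb R)$ and $\ell^2(\mathbb Z^2)$ into direct integrals of $\ell^2(\mathbb Z)$ by
$$u_t(k)=u(t+\gamma k)\quad(0\le t<\gamma),\qquad v_t(k)=\sum_jv_{j,-k}\,e^{ij(t+\gamma k)}\quad(0\le t<2\pi).$$
In both cases the two generators become multiplication by $e^{i(t+\gamma k)}$ and the shift $f(k)\mapsto f(k+1)$. So the discrete and pseudodifferential operators are direct integrals of the same norm-continuous self-adjoint family $T_t$.

The spectrum of $T_t$ has both periods $\gamma$ and $2\pi$ in $t$. Both operators therefore have spectrum $\overline{\bigcup_{t\in\mathbb R}\sigma(T_t)}$. ∎
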